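\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{problem}[theorem]{Problem}
\DeclareMathOperator{\disc}{disc}
\DeclareMathOperator{\tr}{tr}
\newcommand{\one}{\mathbf{1}}
\newcommand{\F}{\mathbb{F}}

\title{Positive discrepancy of graphs up to density one half}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The \emph{positive discrepancy} $\disc^+(G)$ of a graph $G$ of density $p$ is the largest value of $e(G[U])-p\binom{|U|}{2}$ over all vertex sets $U$. Let $G$ have $n$ vertices and average degree $d$. Improving a theorem of R\"aty, Sudakov and Tomon, recent work of Janzer, Tomon and Yip shows that $\disc^+(G)=\Omega_\varepsilon(d^{1/3}n)$ for $d\le(\frac12-\varepsilon)n$. We remove the fixed $\varepsilon$. For $d\ge n^{3/4}$ and $k=\frac n2-d\geq 1$, we prove that
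$$\disc^+(G)=\begin{cases}\Omega(\min\{d,k\}^{1/3}n)&\text{if }k\ge n^{3/4},\\ \Omega(n^{5/4})&\text{if }n^{1/2}\le k\le n^{3/4},\\ \Omega(k^{1/2}n)&\text{if }k\le n^{1/2}.\end{cases}$$
The third bound is tight for all such $k$, and the second is attained at $k=\Theta(n^{3/4})$.

We also show that the bound $\Omega(d^{1/3}n)$ is tight at every order of magnitude of $d$ between $n^{3/4}$ and $n$. This was previously known only at the two endpoints. The examples come from Cayley graphs with second eigenvalue $(1+o(1))d^{1/3}$, which also answer a question of R\"aty, Sudakov and Tomon on the dense Alon--Boppana problem.
\end{abstract}

\section{Introduction}

How evenly can the edges of a graph be spread over its vertex subsets? Let $G$ be a graph with $n$ vertices, average degree $d$ and density $p=d/(n-1)$. For $U\subset V(G)$, put
$$\disc(U)=e(G[U])-p\binom{|U|}{2}.$$
Erd\H{o}s, Goldberg, Pach and Spencer \cite{EGPS} proved that if $1\le d\le n/2$, then some $U$ has $|\disc(U)|=\Omega(d^{1/2}n)$. Their theorem does not control the sign. The one-sided quantity
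$$\disc^+(G)=\max_{U\subset V(G)}\disc(U),$$
called the \emph{positive discrepancy}, is more delicate. In regular graphs it governs the minimum bisection of $G$ and the maximum cut of the complement.

Alon \cite{Alon} obtained $\disc^+(G)=\Omega(d^{1/2}n)$ for regular graphs with $d=O(n^{1/9})$. Bollob\'as and Scott \cite{BS} showed that
\begin{equation}\label{eq:BS}
\disc^+(G)=\Omega(n)\qquad\text{whenever }1\le d\le n/2,
\end{equation}
and $K_{n/2,n/2}$ attains this. R\"aty, Sudakov and Tomon \cite{RST} studied the degrees in between. Their main theorem consists of the first two bounds below, together with the bounds $\Omega(n^2/d)$ up to $d=n^{4/5}$ and $\Omega_\varepsilon(d^{1/4}n/\log n)$ from there on. They conjectured the third bound below, and Janzer, Tomon and Yip \cite{JTY} recently proved it.

\begin{theorem}[\cite{RST,JTY}]\label{thm:known}
Fix $\varepsilon>0$. Every graph $G$ with $n$ vertices and average degree $d$ satisfies
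$$\disc^+(G)=\begin{cases}\Omega(d^{1/2}n)&\text{if }1\le d\le n^{2/3},\\ \Omega(n^2/d)&\text{if }n^{2/3}\le d\le n^{3/4},\\ \Omega_\varepsilon(d^{1/3}n)&\text{if }n^{3/4}\le d\le(1/2-\varepsilon)n.\end{cases}$$
\end{theorem}

The first two bounds are tight \cite{RST}. The third was known to be tight for $d=\Theta(n^{3/4})$ and $d=\Theta(n)$.

A parallel line of work concerns graphs at edit distance at least $\varepsilon n^2$ from every Tur\'an graph. Following \cite{Zhang,JMTZ,JTY}, Yip \cite{Yip} and independently Xu and Zhou \cite{XZ} proved that such graphs have positive discrepancy $\Omega_\varepsilon(n^{5/4})$. Yip also proved MaxCut versions in which $\varepsilon$ is a sufficiently small negative power of $n$, at a small cost in the exponent.

\subsection{Our results}

Theorem \ref{thm:known} leaves two questions open. How does the bound fall from $n^{4/3}$ to $n$ as $d$ moves from $(1/2-\varepsilon)n$ to $n/2$? And is $d^{1/3}n$ the truth for $n^{3/4}\ll d\ll n$?

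In the first question the graph may be within $o(n^2)$, or even $O(n)$, edges of $K_{n/2,n/2}$, so the results on graphs far from Tur\'an graphs do not answer it. Our first theorem covers all degrees up to $n/2-1$, with an absolute constant.

\begin{theorem}\label{thm:main}
There is an absolute constant $c>0$ with the following property. Let $n$ be sufficiently large, let $G$ be an $n$-vertex graph of average degree $d\in[n^{3/4},n/2-1]$, and put $k=n/2-d$. Then
$$\disc^+(G)\ge\begin{cases}c\min\{d,k\}^{1/3}n&\text{if }k\ge n^{3/4},\\ cn^{5/4}&\text{if }n^{1/2}\le k\le n^{3/4},\\ ck^{1/2}n&\text{if }1\le k\le n^{1/2}.\end{cases}$$
\end{theorem}

The first inequality contains the third case of Theorem \ref{thm:known}. The other two follow from a stability result, Theorem \ref{thm:structure}. It says that if $\disc^+(G)\le tn$ with $t$ below a small multiple of $n^{1/4}$, then on most of its vertices $G$ differs from a complete bipartite graph in only $O(t^2)$ edges per vertex.

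\subsection{Upper bounds}

Our second theorem answers the second question affirmatively.

\begin{theorem}\label{thm:upper}
Let $n$ be sufficiently large and let $n^{3/4}\le d\le n/2$. There is an $n$-vertex graph $G$ with average degree between $d/3$ and $d$ such that
$$\disc^+(G)\le 3d^{1/3}n.$$
\end{theorem}

Hence, if the average degree is prescribed up to a factor of $3$, the minimum positive discrepancy is now known up to a constant factor in the whole range $d\le(1/2-\varepsilon)n$ considered in \cite{RST}. For comparison, the examples given in \cite{RST} for $n^{3/4}\ll d\ll n$ are strongly regular graphs of Davis, Huczynska, Johnson and Polhill \cite{DHJP}, for which the bound is $O(n^{4/3})$.

Near $n/2$, Theorem \ref{thm:main} is matched by a random construction and by graphs of de Caen \cite{deCaen}.

\begin{prop}\label{prop:window}
Let $n$ be sufficiently large.
\begin{itemize}
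\item[(i)] If $1\le k\le n/4$ and $n(n/2-k)$ is an even integer, then some $n$-vertex graph of average degree exactly $n/2-k$ has positive discrepancy at most $k^{1/2}n$.
\item[(ii)] For some $k\in[n^{3/4}/5,n^{3/4}]$, there is an $n$-vertex graph of average degree $n/2-k$ with positive discrepancy at most $n^{5/4}$.
\end{itemize}
\end{prop}

Together with Theorem \ref{thm:main}, this shows that for every $1\le k\le n^{3/4}/5$, the minimum of $\disc^+(G)$ over $n$-vertex graphs with average degree in $[n/4,n/2-k]$ is
$$\Theta\big(n\cdot\min\{k^{1/2},n^{1/4}\}\big).$$
The bound $k^{1/3}n$ is tight at both ends of the interval $n^{3/4}\le k\le n/4$. We do not know whether it is tight in between.

\subsection{The second eigenvalue, bisections and MaxCut}

Let $\lambda_2$ be the second largest adjacency eigenvalue of a $d$-regular graph. Balla \cite{Balla} proved that $\lambda_2=\Omega_\varepsilon(d^{1/3})$ for $d\le(1/2-\varepsilon)n$; see also \cite{Ihringer,RST,BRST}. The smallest possible order of $\lambda_2$ for $n^{3/4}\ll d\ll n$ was left open in \cite[Section 1.4]{RST}. We deduce Theorem \ref{thm:upper} from the following construction.

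\begin{theorem}\label{thm:eigen}
Let $q$ and $r$ be powers of the same prime, with $1<q\le r$. There is a Cayley graph $H(r,q)$ with
$$n=qr^3,\qquad d=r^2(r-1),\qquad \lambda_2=r.$$
\end{theorem}

As $q$ runs over the powers of $2$ from $2$ to $r$, the degree passes through every order of magnitude from $n$ down to $n^{3/4}$, while $\lambda_2=(1+o(1))d^{1/3}$. When $q\to\infty$, even the leading constant $1$ is optimal (see Section \ref{sect:cayley}).

For a regular graph, the following three quantities agree up to constant factors and an additive $O(n)$ \cite[Lemma 2.6]{RST}: its positive discrepancy, the amount by which its minimum bisection falls below half of its edges, and the amount by which the maximum cut of its complement exceeds half of the edges of the complement. So, once $k$ exceeds a large constant, the bounds of Theorem \ref{thm:main} hold for the last two quantities as well. Also, the graphs $H(r,q)$ show that the bound $dn/4-\Omega_\varepsilon(d^{1/3}n)$ on the minimum bisection proved in \cite{JTY} is optimal for all orders of magnitude of $d\ge n^{3/4}$.

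\medskip\noindent\textbf{Organization.} Section \ref{sect:prelim} converts small positive discrepancy into a matrix inequality. The first inequality of Theorem \ref{thm:main} is proved in Section \ref{sect:dense}, and the other two in Section \ref{sect:half}. Section \ref{sect:constr} contains the constructions and can be read independently of Sections \ref{sect:dense} and \ref{sect:half}. We close with some open problems.

\section{Preliminaries}\label{sect:prelim}

\subsection{Matrix notation}

All matrices are real and symmetric. We write $I$ for the identity matrix, $J$ for the all-one matrix, $\one$ for the all-one vector, and $M[U]$ for the principal submatrix indexed by $U$. The Euclidean and Frobenius norms are $\|\cdot\|$ and $\|\cdot\|_F$. The notation $M\succeq0$ means that $M$ is positive semidefinite, and $\circ$ is the entrywise product.

\begin{lemma}[Schur product theorem]\label{lem:schur}
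If $P,P'\succeq0$, then $P\circ P'\succeq0$. In particular, $\sum_{i,j}P_{i,j}^3\ge0$.
\end{lemma}

The \emph{sign matrix} of a graph with adjacency matrix $A$ is $B=J-2A$. Its entries are $-1$ on the edges and $+1$ everywhere else, including the diagonal.

\subsection{Discrepancy}

The next lemma is a restatement of the matrix theorem of Janzer, Tomon and Yip \cite[Theorem 1.9]{JTY}. We include a short proof, based on their arguments.

\begin{lemma}[\cite{JTY}]\label{lem:JTY}
Let $M$ be an $n\times n$ matrix with $x^TMx\le b$ for all $x\in[-1,1]^n$, and let $s>0$. Then there is $U\subset[n]$ with $|U|\ge n-b/s$ and $sI-M[U]\succeq0$.
\end{lemma}

\begin{proof}
Let $x$ maximize $F(x)=x^T(M-sI)x$ over $[-1,1]^n$, and let $U=\{i:|x_i|<1\}$. Since $F(x)\ge F(0)=0$, we have $s(n-|U|)\le s\|x\|^2\le x^TMx\le b$. If $y$ is supported on $U$ and is sufficiently short, then $x\pm y\in[-1,1]^n$. Hence $2F(y)=F(x+y)+F(x-y)-2F(x)\le0$.
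\end{proof}

For an $n$-vertex graph $G$, define
$$t(G)=\max\Big\{1,\ \frac{1600\disc^+(G)}{n}\Big\}.$$

\begin{lemma}\label{lem:psd}
Let $G$ have $n$ vertices and density $p$, and put $t=t(G)$ and $\eta=1-2p$. There is $U\subset V(G)$ with $|U|\ge0.99n$ such that the sign matrix $B$ of $G[U]$ satisfies
$$tI+B-\eta J\succeq0.$$
\end{lemma}

\begin{proof}
Let $A$ be the adjacency matrix of $G$ and let $M=A-p(J-I)$. We first bound the quadratic form of $M$ as in \cite[Claim 4.1]{RST}. If $x\in\{-1,1\}^n$ is positive exactly on $W$, then $\one^TM\one=0$ gives
$$x^TMx=4\disc(W)+4\disc(V(G)\setminus W)\le8\disc^+(G).$$
The form is multilinear, so the same bound holds on $[-1,1]^n$. Lemma \ref{lem:JTY} with $s=t/2$ gives a set $U$ missing at most $16\disc^+(G)/t\le n/100$ vertices, with $tI-2M[U]\succeq0$. Finally, $tI+B-\eta J=(tI-2M[U])+2pI$.
\end{proof}

Under the assumptions of Theorem \ref{thm:main}, we have
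\begin{equation}\label{eq:basic}
1\ge\eta=\frac{2k-1}{n-1}\ge\frac kn\qquad\text{and}\qquad\disc^+(G)=\Omega(t(G)\,n),
\end{equation}
where the second statement uses \eqref{eq:BS} if $t(G)=1$. So it suffices to bound $t(G)$ from below.

For the upper bounds we pass to induced subgraphs, as in the proof of \cite[Proposition 1.3]{RST}.

\begin{lemma}\label{lem:induced}
Let $H$ be a $D$-regular graph on $N$ vertices with second eigenvalue $\lambda\ge0$, and let $2\le n\le N$. Then $H$ has an $n$-vertex induced subgraph $G$ with average degree between $\frac DN(n-1)$ and $\frac DNn+\lambda$, and with $\disc^+(G)\le(\lambda+1)n/2$.
\end{lemma}

\begin{proof}
Splitting the characteristic vector of $W\subset V(H)$ along $\one$ and $\one^\perp$ gives
$$2e(H[W])\le\frac DN|W|^2+\lambda|W|.$$
By averaging, some $n$-vertex induced subgraph $G$ has density $p\ge D/N$. This and the displayed inequality give the bounds on the average degree. For $W\subset V(G)$ they also give $e(G[W])-p\binom{|W|}2\le\frac12(\frac DN+\lambda)|W|$.
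\end{proof}

\section{Positive discrepancy away from density one half}\label{sect:dense}

In this section we prove the first inequality of Theorem \ref{thm:main}. The main step is the lemma below. Its proof begins with a Krein-type use of the Schur product theorem, in the spirit of the eigenvalue bounds in \cite{Balla,Ihringer,RST,BRST}. The lemma makes no regularity assumption, which will allow us to apply it a second time in Section \ref{sect:half}.

\begin{lemma}\label{lem:key}
Let $t\ge1$ and $0<\eta\le1$. If the sign matrix $B$ of a graph $\Gamma$ satisfies $tI+B-\eta J\succeq0$, then $\Gamma$ has average degree at most $15t^3/\eta$.
\end{lemma}

\begin{proof}
Let $m$ be the number of vertices and put $\nu=3t^2/(2\eta)$. The claimed bound is $10t\nu$, so we may assume $m\ge10t\nu$. Let $P=tI+B-\eta J$. Comparing entries shows that
$$P\circ P=(t^2+2t)I+(1-\eta^2)J-2\eta P.$$
This matrix is positive semidefinite by Lemma \ref{lem:schur}. Therefore the matrix $R=tI+B=P+\eta J\succeq0$ satisfies
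\begin{equation}\label{eq:nu}
x^TRx=x^TPx\le\nu\|x\|^2\qquad\text{for all }x\perp\one.
\end{equation}

Let $\mu_1\ge\dots\ge\mu_m\ge0$ be the eigenvalues of $R$. By \eqref{eq:nu} and the Courant--Fischer theorem, $\mu_2\le\nu$. Write $R=ww^T+E$, where $w$ is an eigenvector for $\mu_1$ with $\|w\|^2=\mu_1$. Then
$$\|E\|_F^2=\sum_{i\ge2}\mu_i^2\le\nu\tr R\le2t\nu m\le m^2/5.$$
Since $\|R\|_F^2\ge m^2$, it follows that $\mu_1\ge0.8m$.

Next we show that $w$ has few negative coordinates. Write $w=a\one+y$ with $y\perp\one$, and choose the sign of $w$ so that $a\ge0$. Since $E\succeq0$, \eqref{eq:nu} gives
$$\|y\|^4=\langle w,y\rangle^2\le y^TRy\le\nu\|y\|^2.$$
Thus $\|y\|^2\le\nu\le m/10$, and $a^2=(\mu_1-\|y\|^2)/m\ge1/2$. If $w_i<0$, then $y_i^2>1/2$. So at most $2\nu$ coordinates of $w$ are negative.

If $ij$ is an edge with $w_i,w_j\ge0$, then $E_{i,j}=-1-w_iw_j\le-1$. Counting ordered pairs of adjacent vertices, we obtain
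$$2e(\Gamma)\le\|E\|_F^2+4\nu m\le6t\nu m.\qedhere$$
\end{proof}

\begin{proof}[Proof of the first inequality of Theorem \ref{thm:main}]
Let $t$, $\eta$ and $U$ be as in Lemma \ref{lem:psd}.

Suppose first that $G[U]$ contains at least half of the edges of $G$. Then its average degree is at least $d/2$, so Lemma \ref{lem:key} and \eqref{eq:basic} give
$$t^3\ge\frac{\eta d}{30}\ge\frac{dk}{30n}\ge\frac{\min\{d,k\}}{120}.$$
The last step uses $d+k=n/2$. The required bound follows from \eqref{eq:basic}.

Otherwise, at least half of the edges have an endpoint outside $U$. Let $W$ contain all vertices outside $U$, and each vertex of $U$ independently with probability $1/4$. Then
$$\mathbb E\,e(G[W])\ge\Big(\frac12\cdot\frac14+\frac12\cdot\frac1{16}\Big)e(G)=\frac5{32}e(G).$$
The probabilities $x_i=\mathbb P(i\in W)$ have average at most $0.26$, so $\mathbb E\binom{|W|}2=\sum_{i<j}x_ix_j\le0.26^2\binom n2$. Hence
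$$\disc^+(G)\ge\mathbb E\disc(W)\ge\Big(\frac5{32}-0.26^2\Big)e(G)\ge\frac{dn}{24},$$
which is more than we need.
\end{proof}

\section{Positive discrepancy near density one half}\label{sect:half}

The remaining two inequalities of Theorem \ref{thm:main} follow from this stability theorem.

\begin{theorem}\label{thm:structure}
Let $G$ be an $n$-vertex graph of density at most $1/2$, and suppose that $t=t(G)$ satisfies $t^4\le10^{-5}n$. Then there are disjoint sets $V_+,V_-\subset V(G)$, one of them possibly empty, with $|V_+|+|V_-|\ge0.97n$ and the following property. The symmetric difference of $G[V_+\cup V_-]$ and the complete bipartite graph between $V_+$ and $V_-$ has maximum degree at most $2t^2$.
\end{theorem}

\noindent\textbf{Proof outline.} Let $B$ be the sign matrix of a graph and let $\sigma$ be a $\pm1$ vector. The graph with sign matrix $(\sigma_i\sigma_jB_{i,j})$ is called a \emph{switching} of the original graph. It is the symmetric difference of that graph and the complete bipartite graph between $\{i:\sigma_i=1\}$ and $\{i:\sigma_i=-1\}$. We find a switching of average degree $O(t^4)$, and then improve the degree bound to $O(t^3)$ and finally to $O(t^2)$. Each improvement needs the graph to be sufficiently sparse already, and in both cases the condition that $t^4$ is small compared with $n$ supplies this.

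\medskip

Switching to a sparse graph is a standard tool in the study of equiangular lines \cite{BDKS,JTYZZ}, where a bound of order $t^4$ is known even for the maximum degree \cite{Balla,BB}. The version we need follows quickly from Lemma \ref{lem:key}.

Call a graph with adjacency matrix $A$ \emph{$t$-bounded} if $x^TAx\le t\|x\|^2$ for all $x\perp\one$. Induced subgraphs of a $t$-bounded graph are $t$-bounded. In the next three lemmas, $t\ge1$.

\begin{lemma}\label{lem:t4}
If the sign matrix $B$ of a graph satisfies $tI+B\succeq0$, then the graph has a $t$-bounded switching $\Gamma$ of average degree at most $30t^4$.
\end{lemma}

\begin{proof}
Fix a vertex $v$ and switch by $\sigma_i=B_{v,i}$. Let $\Gamma$ be the resulting graph, with adjacency matrix $A'$ and sign matrix $B'$. The matrix $tI+B'=tI+J-2A'$ is obtained from $tI+B$ by conjugating with a diagonal $\pm1$ matrix, so it is positive semidefinite. In particular, $\Gamma$ is $t$-bounded.

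The vertex $v$ is isolated in $\Gamma$. Thus row $v$ of $tI+B'$ has $t+1$ on the diagonal and $1$ elsewhere. Taking the Schur complement of this diagonal entry gives
$$tI+B''-\frac1{t+1}J\succeq0,$$
where $B''$ is the sign matrix of $\Gamma-v$. By Lemma \ref{lem:key}, the average degree of $\Gamma-v$, and hence of $\Gamma$, is at most $15t^3(t+1)\le30t^4$.
\end{proof}

\begin{lemma}\label{lem:t3}
A $t$-bounded graph with $m$ vertices and maximum degree at most $m/20$ has average degree at most $2t^3$.
\end{lemma}

\begin{proof}
Let $A$ be the adjacency matrix, let $d_1,\dots,d_m$ be the degrees, and let $\bar d$ be their average. With $\Pi=I-J/m$, the matrix $P=\Pi(tI-A)\Pi$ is positive semidefinite, and
$$P_{i,j}=tI_{i,j}-A_{i,j}+\frac{d_i+d_j-\bar d-t}{m}\le tI_{i,j}-A_{i,j}+h_{i,j},\qquad\text{where }h_{i,j}=\frac{d_i+d_j}m.$$
Here $0\le h_{i,j}\le0.1$ and $\sum_{i,j}h_{i,j}=2\bar dm$. So $P_{i,j}^3$ is at most $(1.1t)^3$ on the diagonal, at most $-0.9^3$ on the edges, and at most $0.01h_{i,j}$ elsewhere. By Lemma \ref{lem:schur},
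$$0\le\sum_{i,j}P_{i,j}^3\le1.331\,t^3m-0.729\,\bar dm+0.02\,\bar dm.$$
This gives $\bar d\le2t^3$.
\end{proof}

\begin{lemma}\label{lem:t2}
If a $t$-bounded graph with $m$ vertices has maximum degree $\Delta\le m/(16t)$, then $\Delta\le2t^2$.
\end{lemma}

\begin{proof}
Let $v$ be a vertex of degree $\Delta$. Let $x$ be the vector equal to $\Delta/t$ at $v$, to $1$ on the neighbours of $v$, and to $0$ elsewhere. Its coordinates sum to at most $2\Delta$. Hence their mean $\mu$ is at most $2\Delta/m$, and $\one^TAx\le2\Delta^2$. The vector $y=x-\mu\one$ is orthogonal to $\one$, and
$$y^TAy\ge x^TAx-2\mu\one^TAx\ge\frac{2\Delta^2}t-\frac{8\Delta^3}m\ge\frac{3\Delta^2}{2t}.$$
On the other hand, $y^TAy\le t\|y\|^2\le t\|x\|^2=\Delta^2/t+t\Delta$. Therefore $\Delta^2/(2t)\le t\Delta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:structure}]
Take $U$ and $B$ from Lemma \ref{lem:psd}. Since $\eta\ge0$, we have $tI+B\succeq0$. By Lemma \ref{lem:t4}, switching $G[U]$ by some vector $\sigma$ gives a $t$-bounded graph $\Gamma$ of average degree at most $30t^4$.

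Delete the vertices of degree more than $3000t^4$ in $\Gamma$. There are at most $n/100$ of them, so the remaining set $U_1$ has size at least $0.98n$. The maximum degree of $\Gamma[U_1]$ is at most $3000t^4\le0.03n\le|U_1|/20$. By Lemma \ref{lem:t3}, its average degree is at most $2t^3$.

Now delete the vertices of degree more than $200t^3$ in $\Gamma[U_1]$. The remaining set $U_2$ has size at least $0.97n$, and $\Gamma[U_2]$ has maximum degree at most $200t^3\le|U_2|/(16t)$. By Lemma \ref{lem:t2}, this maximum degree is at most $2t^2$. The sets $V_\pm=\{i\in U_2:\sigma_i=\pm1\}$ are as required.
\end{proof}

\begin{proof}[Proof of the second and third inequalities of Theorem \ref{thm:main}]
Here $k\le n^{3/4}$, so $d\ge n/4$. Let $t=t(G)$. By \eqref{eq:basic}, it is enough to show that
$$t^4>10^{-5}n\qquad\text{or}\qquad t^2\ge k/33.$$
Assume $t^4\le10^{-5}n$, and take $V_+,V_-$ from Theorem \ref{thm:structure}. Counting the edges of $G$ gives
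$$\frac{n^2}8\le e(G)\le|V_+||V_-|+t^2n+0.03n^2.$$
As $t^2\le10^{-5}n$, we get $|V_+||V_-|\ge n^2/11$. Hence $w=\min\{|V_+|,|V_-|\}\ge n/11$.

Let $W$ consist of $w$ vertices from each of $V_+$ and $V_-$. At most $2t^2w$ of the $w^2$ pairs between the two halves are non-edges of $G$. Thus
$$\disc(W)\ge w^2-2t^2w-2pw^2=\eta w^2-2t^2w.$$
Also $\disc(W)\le tn/1600\le t^2w$. Therefore $\eta w\le3t^2$, and \eqref{eq:basic} gives $k\le\eta n\le33t^2$.
\end{proof}

\section{Constructions}\label{sect:constr}

\subsection{Graphs with small second eigenvalue}\label{sect:cayley}

We start from a classical strongly regular graph, the Cayley graph on $\F_r^4$ generated by the nonzero vectors of an elliptic quadric (see \cite{CK}). It has degree about $r^3$ and second eigenvalue about $r$. We remove the generators on one line of the quadric, and then factor out an additive subgroup of that line. The remaining generators stay distinct in the quotient. So the degree is unchanged and no new eigenvalue appears, while the number of vertices drops. The character sums below are standard, and also occur in the study of Kasami codes \cite{Kasami}.

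\begin{proof}[Proof of Theorem \ref{thm:eigen}]
Let $\mathrm N(x)=x^{r+1}$ and $\mathrm T(x)=x+x^r$ be the norm and the trace from $\F_{r^2}$ to $\F_r$. Let $\pi:\F_r\to Z$ be a surjective additive homomorphism onto a group $Z$ of order $q$. Define $H(r,q)$ as the Cayley graph of the additive group $\F_{r^2}\times\F_r\times Z$ with connection set
$$S=\big\{\big(x,\,y,\,\pi(\mathrm N(x)/y)\big):x\in\F_{r^2},\ y\in\F_r\setminus\{0\}\big\}.$$
We have $0\notin S$, and $S=-S$ because $\mathrm N(-x)=\mathrm N(x)$. So $H(r,q)$ is a simple graph on $qr^3$ vertices, regular of degree $|S|=r^2(r-1)$.

Fix a nontrivial additive character $\psi$ of $\F_r$. The characters of the group are
$$(x,y,z)\mapsto\psi(\mathrm T(ux)+vy)\,\chi(z),$$
where $u\in\F_{r^2}$, $v\in\F_r$ and $\chi$ is a character of $Z$. For each $\chi$ there is a unique $c\in\F_r$ with $\chi(\pi(s))=\psi(cs)$ for all $s\in\F_r$. Since $\pi$ is surjective, $c=0$ if and only if $\chi$ is trivial. The eigenvalues of $H(r,q)$ are the sums of these characters over $S$, namely
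$$\lambda(u,v,\chi)=\sum_{y\ne0}\psi(vy)\sum_{x\in\F_{r^2}}\psi\Big(\frac cy\,\mathrm N(x)+\mathrm T(ux)\Big).$$

Suppose $c=0$. The eigenvalue is then $0$ if $u\ne0$, it is $-r^2$ if $u=0$ and $v\ne0$, and it is the degree if $u=v=0$.

Suppose $c\ne0$. The norm takes each nonzero value of $\F_r$ exactly $r+1$ times. So for $s\in\F_r\setminus\{0\}$ we have $\sum_x\psi(s\mathrm N(x))=1-(r+1)=-r$. Moreover,
$$s\,\mathrm N(x)+\mathrm T(ux)=s\,\mathrm N(x+u^r/s)-\mathrm N(u)/s.$$
Taking $s=c/y$, the inner sum equals $-r\psi(-y\mathrm N(u)/c)$. Hence
$$\lambda(u,v,\chi)=-r\sum_{y\ne0}\psi\big(y(v-\mathrm N(u)/c)\big)=\begin{cases}-r(r-1)&\text{if }v=\mathrm N(u)/c,\\ r&\text{otherwise.}\end{cases}$$
The largest eigenvalue belonging to a nontrivial character is therefore $r$.
\end{proof}

Let us check that the leading constant in $\lambda_2=(1+o(1))d^{1/3}$ cannot be lowered. This is the computation behind the Krein condition for strongly regular graphs. For a non-complete $d$-regular graph we have $\lambda_2\ge0$ and $\lambda_2I-A+\frac{d-\lambda_2}nJ\succeq0$. Writing $\rho=d/n$ and summing the cubes of the entries, Lemma \ref{lem:schur} gives
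$$(\lambda_2+\rho)^3\ge d\big((1-\rho)^3-\rho^2\big).$$
So $\lambda_2\ge(1-o(1))d^{1/3}$ whenever $d\to\infty$ and $d=o(n)$.

\begin{proof}[Proof of Theorem \ref{thm:upper}]
Let $q$ and $r$ be the powers of $2$ with
$$n/d\le q<2n/d\qquad\text{and}\qquad2d^{1/3}\le r<4d^{1/3}.$$
Since $n^{3/4}\le d\le n/2$, we have $2\le n/d\le d^{1/3}$, so $2\le q\le r$. The graph $H(r,q)$ has $N=qr^3\ge n$ vertices, and its degree $D$ satisfies $D/N=(1-1/r)/q$. Let $G$ be the $n$-vertex induced subgraph given by Lemma \ref{lem:induced}. For large $n$, its average degree is at least $(1-1/r)(n-1)/q\ge d/3$ and at most $d-d/r+r\le d$. Finally, $\disc^+(G)\le(r+1)n/2\le3d^{1/3}n$.
\end{proof}

\subsection{Graphs of density close to one half}

\begin{proof}[Proof of Proposition \ref{prop:window}]
(i) Let $K$ be the balanced complete bipartite graph on $n$ vertices. Its density is at least $1/2$, so every vertex set $W$ satisfies $\disc_K(W)\le|W|^2/4-\frac12\binom{|W|}2\le n/4$. Let $s=e(K)-n(n/2-k)/2$, which is an integer with $0<s\le kn/2$. Form $G$ by deleting a uniformly random set of $s$ edges from $K$. If $X_W$ is the number of deleted edges inside $W$, then
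$$\disc_G(W)=\Big(1-\frac s{e(K)}\Big)\disc_K(W)+\mathbb EX_W-X_W.$$
Hoeffding's inequality for sampling without replacement \cite{Hoeffding} gives $\mathbb P(\mathbb EX_W-X_W\ge a)\le e^{-2a^2/s}$ for $a>0$. Take $a=\sqrt{sn}$ and apply the union bound over the $2^n$ sets $W$. With positive probability,
$$\disc^+(G)\le n/4+n\sqrt{k/2}\le k^{1/2}n.$$

(ii) For every power of two $a\ge4$, de Caen's construction \cite{deCaen} gives a $D$-regular graph on $N$ vertices with
$$N=\frac{a^4}2,\qquad D=\frac{(a^2-2)(a^2-a)}4,\qquad\lambda_2=\frac a2;$$
see \cite[Section 8]{RST} for these parameters. Choose $a$ with $(2n)^{1/4}\le a<2(2n)^{1/4}$. Then $N\ge n$ and $D/N=\frac12-\frac1{2a}+O(a^{-2})$. Lemma \ref{lem:induced} gives an $n$-vertex graph of average degree $n/2-k$, where $k=\frac n{2a}+O(n^{1/2})$. For large $n$ this lies in $[n^{3/4}/5,n^{3/4}]$, and the positive discrepancy is at most $(a/2+1)n/2\le n^{5/4}$.
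\end{proof}

\section{Concluding remarks}

The main question left open is whether the bound $k^{1/3}n$ of Theorem \ref{thm:main} is tight in the interior of its range.

\begin{problem}
Let $n^{3/4}\ll k\ll n$. Is there an $n$-vertex graph with average degree $n/2-\Theta(k)$ and positive discrepancy $O(k^{1/3}n)$?
\end{problem}

Such graphs would interpolate between de Caen's graphs and the graphs $H(r,3)$, in the way that the graphs $H(r,q)$ interpolate between $d=\Theta(n^{3/4})$ and $d=\Theta(n)$.

One can also ask for the minimum when the number of edges is prescribed exactly. For $1\le k\le n^{1/2}$, Theorem \ref{thm:main} and Proposition \ref{prop:window} show that it is $\Theta(k^{1/2}n)$. Our other examples are less flexible. For $n^{1/2}\ll k\ll n^{3/4}$, they show that $n^{5/4}$ is optimal under the hypothesis $n/4\le d\le n/2-k$, but not necessarily for $d=n/2-k$. Similarly, the density of $H(r,q)$ is always close to the reciprocal of a prime power. It would be interesting to know whether Theorem \ref{thm:upper} holds, up to the constant, with average degree exactly $d$ whenever $n^{3/4}\le d\le n/4$ and $dn$ is an even integer.

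\end{document}
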